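\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{Theorem}[theorem]{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem*{Theorem*}{Theorem}

\theoremstyle{remark}
\newtheorem{Example}[theorem]{Example}
\newtheorem*{Example*}{Example}
\newtheorem*{Remark*}{Remark}

\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem*{Notation*}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\git}{/\!/}
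\newcommand{\ssminus}{\smallsetminus}

\title{Differential forms on orbit spaces, without lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study maps between orbifolds, and between orbit spaces of proper
Lie group actions, that pull back smooth functions to smooth functions.
Such a map need not lift to the charts, even continuously.
We prove that it nevertheless pulls back all differential forms.
Hence the de Rham complex of an orbit space is a functor of its
algebra of smooth functions.
This rests on a theorem about singular complex varieties:
a form that pulls back along all morphisms from smooth varieties
pulls back along all $C^\infty$ maps.
The theorem also applies to rational singularities
and to singular symplectic quotients.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An orbifold comes with smooth functions and differential forms:
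in a chart $\R^n/\Gamma$, they are the $\Gamma$-invariant ones.
So does the orbit space $M/G$ of a proper Lie group action,
where one takes the invariant functions and the basic forms on $M$.
It has been less clear which maps between such spaces
should be called smooth.
Satake's maps \cite{Satake} lift locally to the charts.
So do morphisms of groupoids, and so do the differentiable maps
of diffeology, with which Iglesias, Karshon and Zadka \cite{IKZ}
made orbifolds into a category.
In each of these theories, forms are pulled back by means of the lifts.

Invariant theory and symplectic reduction use a wider class of maps:
those that pull back smooth functions to smooth functions
\cite{Schwarz80,SL}. We call them \emph{weakly differentiable}.
An isomorphism of orbifolds in this sense does lift \cite{Strub,Watts},
but a general weakly differentiable map has no continuous local lifts.
There is no evident way to pull back a form along it,
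because the forms on a quotient are not generated by the functions
and their differentials.
Riemannian metrics, in fact, cannot be pulled back.
See Section~\ref{sec:weak}.
Karshon and Watts \cite[Section 1]{KW}, who identified basic forms
with the forms of the quotient diffeology, point out that they know
of no analogous theorem for the structure given by the smooth functions.

We prove such a theorem.
\emph{Every weakly differentiable map between orbifolds,
or between orbit spaces of proper actions,
pulls back differential forms, and does so functorially.}
See Theorem~\ref{main theorem} and Corollary~\ref{functor}.
Equivalently, every homomorphism between algebras of invariant
smooth functions extends naturally to the complexes of basic forms.
No larger class of maps is possible, since functions are
the forms of degree zero.

The proof passes through complex algebraic geometry.
In Section~\ref{sec:algebraic} we recall the forms on a singular variety
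that can be pulled back along all morphisms from smooth varieties.
In Section~\ref{sec:pullback} we show that
\emph{these forms can be pulled back along all $C^\infty$ maps};
see Theorem~\ref{smooth pullback}.
This includes every regular form on the smooth locus
of a variety with rational singularities.
For instance, if three smooth complex valued functions satisfy
$x^2+y^3+z^5=0$, then $dy\wedge dz/x$ extends to a smooth form.
The difficulty is that a smooth map can have infinite order contact
with the singular set, and it need not lift to a resolution.

In Section~\ref{sec:orbit} we deduce the theorem on orbit spaces.
In Section~\ref{sec:functoriality} we draw its consequences,
among them a trace of forms along multivalued maps.
In Section~\ref{sec:Sjamaar} we prove that Sjamaar's forms
on a singular symplectic quotient also pull back without lifts.

The closest earlier work concerns algebraic and holomorphic maps.
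Brion \cite{Brion} compared basic algebraic forms with forms
on the smooth locus of the quotient.
Kebekus \cite{Kebekus} constructed pullbacks of forms
on klt varieties along morphisms,
Huber and J\"order \cite{HJ} explained this through the $h$-topology,
and Kebekus and Schnell \cite{KS} extended it to holomorphic maps
and rational singularities.
For smooth maps, the case of finite reflection groups follows
from Solomon's theorem \cite{Solomon}, by which the invariant forms
are generated by the differentials of the invariants.

Our one analytic tool in Section~\ref{sec:pullback}
is Joris's theorem \cite{Joris} that a function is smooth
if its square and its cube are smooth.
We combine it with Swan's description of seminormal rings \cite{Swan}.
Rings of formal power series were used to study Joris's theorem
by Amemiya and Masuda \cite{AM}, and the idea of testing forms
on valuation rings comes from the work of Huber and Kelly \cite{HK}.

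\section{Weakly differentiable maps}
\label{sec:weak}

We use the language of diffeology; see \cite[Section 2]{IKZ} and \cite{IZ}.
Plots are defined on open subsets $U\subset\R^n$.
The plots of a quotient are the maps that locally lift,
and ``open'' refers to the D-topology.
A \emph{$p$-form} $\alpha$ on a diffeological space $X$
assigns to each plot $c\colon U\to X$ a smooth $p$-form $c^*\alpha$ on $U$,
so that $(c\circ\phi)^*\alpha=\phi^*(c^*\alpha)$ for all smooth $\phi$.
The forms make up a differential graded algebra $\Omega(X)$.

\begin{Definition}[Orbit spaces]
An \emph{orbit space} is a diffeological space in which every point
has an open neighborhood diffeomorphic to a quotient $V/K$,
where $K$ is a compact Lie group acting linearly on a finite dimensional
real vector space $V$. We call such a neighborhood a \emph{chart}.
\end{Definition}

\begin{Example*}
Diffeological orbifolds are orbit spaces.
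By the slice theorem, so is $M/G$ for a proper action
of a Lie group $G$ on a manifold $M$.
By the linearization theorem \cite{CS}, so is the space of orbits
of a proper Lie groupoid.
On an orbifold, $\Omega(X)$ consists of the usual orbifold forms,
and $\Omega(M/G)$ is the algebra of basic forms on $M$;
see \cite[Theorem 1.1 and Appendix A]{KW}.
\end{Example*}

\begin{Definition}[Weak plots] \label{def:weak}
A map $F\colon X\to X'$ of orbit spaces is \emph{weakly differentiable}
if it is continuous and if $f\circ F$ is differentiable
for every differentiable real function $f$ on an open subset of $X'$.
A \emph{weak plot} of $X$ is a weakly differentiable map $U\to X$.
We write $X^w$ for the set $X$ with the diffeology
that consists of the weak plots.
\end{Definition}

The space $X^w$ depends only on the sheaf of differentiable functions on $X$.
Every plot is a weak plot, and a weakly differentiable map $X\to X'$
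is a differentiable map $X^w\to X'^w$.

\begin{Remark*}
For proper actions, invariant bump functions show that
a map $M/G\to M'/G'$ is weakly differentiable exactly if it pulls back
$C^\infty(M')^{G'}$ into $C^\infty(M)^G$.
By Schwarz's theorem \cite{Schwarz75}, every invariant smooth function on $V$
is a smooth function of the generators of $\R[V]^K$.
So $c\colon U\to V/K$ is a weak plot exactly if
its compositions with these generators are smooth.
\end{Remark*}

\begin{Example} \label{cone}
Let $\Z/3\Z$ act on $\C$ by rotations.
The invariants are generated by the real and imaginary parts of $w^3$
and by $|w|^2$. Define
$$ c\colon \C\to\C/(\Z/3\Z), \qquad c(re^{i\theta})=[re^{i\theta/3}]. $$
The functions $w^3$ and $|w|^2$ pull back to $|z|^2z$ and $|z|^2$,
so $c$ is a weak plot. It has no continuous lift near the origin.

Every invariant function has a critical point at the origin,
so the area form is not a sum of terms $f_0\,df_1\wedge df_2$
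with invariant $f_i$.
Still, its pullback, computed away from the origin, extends smoothly:
it is one third of the area form.
The Euclidean metric pulls back to $dr^2+\frac19r^2d\theta^2$,
which does not extend continuously.
\end{Example}

We will rely on the following theorem.
See \cite{Joris} for real functions, \cite{JP} for complex functions,
and \cite{Boman} for the passage from one variable to several.

\begin{Theorem*}[Joris]
If $h\colon U\to\C$ is a function such that $h^2$ and $h^3$ are smooth,
then $h$ is smooth.
\end{Theorem*}

\begin{Example} \label{wronskian}
Let $t\mapsto[u(t),v(t)]$ be a weak plot of $\R^2/\{\pm1\}$;
that is, let $u^2$, $uv$ and $v^2$ be smooth.
Where $u$ and $v$ can be chosen smoothly, the invariant form $x\,dy-y\,dx$
pulls back to $h\,dt$, with $h=uv'-vu'$. We have
$$ h^2=\bigl((uv)'\bigr)^2-(u^2)'(v^2)', $$
and $2h^3$ is the Wronskian of $u^2$, $uv$, $v^2$.
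By Joris's theorem, $h$ extends to a smooth function.
\end{Example}

In general we do not have explicit identities of this kind,
and Section~\ref{sec:pullback} provides a substitute for them.
The uniqueness of pullbacks is much easier than their existence.
It comes from the next lemma.

\begin{Lemma} \label{generic lifting}
Every weak plot $c\colon U\to X$ of an orbit space
restricts to a plot on a dense open subset of $U$.
\end{Lemma}

\begin{proof}
It is enough to find, in any non-empty open $U'\subset U$,
a point near which $c$ lifts.
We may assume that $c(U')$ lies in a chart $V/K$.
Choose $s\in U'$ such that the stabilizer $H$ of a point over $c(s)$
has the least dimension and, subject to this, the fewest components.
The slice theorem gives a chart $W/H$, centered at $c(s)$,
in which the stabilizer in $H$ of a point of $W$ is also its stabilizer in $K$.
By the choice of $s$, the map $c$ takes a neighborhood of $s$
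into the image of the fixed subspace $W^H$.
The invariant linear projection $W\to W^H$ descends to
a differentiable map on $W/H$. Its composition with $c$ is the required lift.
\end{proof}

\section{Algebraic forms}
\label{sec:algebraic}

In this section and the next, $Y\subset\C^m$ is an affine variety,
possibly reducible.

\begin{Definition}[Algebraic forms]
An \emph{algebraic $p$-form} $\omega$ on $Y$ assigns to each morphism
$\psi\colon T\to Y$ from a smooth variety a regular $p$-form
$\psi^*\omega$ on $T$, so that $(\psi\circ\chi)^*\omega=\chi^*(\psi^*\omega)$
for all morphisms $\chi$ of smooth varieties.
\end{Definition}

This is the diffeological definition, with morphisms in place of plots.
Algebraic forms pull back along morphisms of varieties,
and polynomial forms on $\C^m$ restrict to algebraic forms on $Y$.
We say that $\omega$ \emph{vanishes on} a subvariety
if its pullback to that subvariety is zero.

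Huber and J\"order show that algebraic forms are the sections of
a sheaf for Voevodsky's $h$-topology \cite[Theorems 1 and 3.6]{HJ},
and that this sheaf is torsion free \cite[Proposition 4.2]{HJ}.
In Section~\ref{sec:orbit} we will use these facts in the following form.
\begin{itemize}
\item[(H1)]
An algebraic form that vanishes on a dense open subvariety is zero.
\item[(H2)]
Let $q\colon N\to Y$ be a surjective, universally submersive morphism.
Let $\beta$ be an algebraic form on $N$ such that $x_1^*\beta=x_2^*\beta$
for all morphisms $x_1,x_2$ from a smooth variety to $N$
with $q\circ x_1=q\circ x_2$.
Then $\beta=q^*\omega$ for an algebraic form $\omega$ on $Y$.
\end{itemize}

For a $\C$-algebra $A$, let $Y(A)\subset A^m$ be the set of solutions
of the equations of $Y$.
If $A$ is Noetherian and regular, then, by Popescu's theorem \cite{Popescu},
$A$ is a filtered colimit of smooth $\C$-algebras.
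So every $y\in Y(A)$ factors through a morphism from a smooth affine variety,
and $\omega$ gives a K\"ahler form
$$ \omega_y\in\Omega^p_{A/\C}. $$
It does not depend on the factorization:
if $y$ factors through smooth algebras $B_1$ and $B_2$, then the map
$B_1\otimes_{\C[Y]}B_2\to A$ factors through a third smooth algebra.
It follows that $\omega_y$ is natural with respect to all homomorphisms
of Noetherian regular $\C$-algebras.

\begin{Notation*}
Fix variables $t=(t_1,\dots,t_n)$, and fix $p$ of the partial derivatives;
call them $\partial_1,\dots,\partial_p$.
A \emph{formal plot} of $Y$ over a field $L\supset\C$
is an element $\gamma\in Y(L[[t]])$. We write
$$ \omega[\gamma]=\omega_\gamma(\partial_1,\dots,\partial_p)\in L[[t]] $$
for the corresponding coefficient of the pullback of $\omega$.
\end{Notation*}

By naturality, $\omega[\gamma]$ is unchanged when we extend the field $L$.
If $\eta$ is a polynomial form, then $\eta[\gamma]$ is a polynomial
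in $\gamma$ and its derivatives, so it commutes with every homomorphism
of the rings of coefficients.
Our goal is to show that $\omega[\gamma]$ behaves in the same way.
The following two lemmas allow us to compare $\omega$ with a polynomial form.

\begin{Lemma} \label{polynomial part}
Let $\gamma$ be a formal plot, and let $Y'\subset Y$ be the subvariety
defined by the polynomials $f$ with $f(\gamma)=0$.
Then there exist a polynomial $g$ with $g(\gamma)\neq0$
and a polynomial form $\eta$ such that $\omega'=g\omega-\eta$ vanishes on $Y'$.
In particular,
\begin{equation} \label{fraction}
 g(\delta)\,\omega[\delta]=\eta[\delta]
 \quad\text{for every formal plot $\delta$ of $Y'$.}
\end{equation}
\end{Lemma}

\begin{proof}
Choose a polynomial $g_0$ such that $Y'\cap\{g_0\neq0\}$
is smooth and non-empty.
On this affine variety $\omega$ is a regular form,
so $g_0^k\omega=\eta_0$ there, for some $k$ and some polynomial form $\eta_0$.
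Set $g=g_0^{k+1}$ and $\eta=g_0\eta_0$.
If $T$ is smooth and irreducible and maps to $Y'$, then the pullback of $g_0$
is either zero or non-zero on a dense open set.
In both cases the pullback of $g\omega-\eta$ is zero.
\end{proof}

\begin{Lemma} \label{estimate}
Let $\omega$ be an algebraic $p$-form that vanishes on the zero set
$Y'\subset Y$ of the polynomials $f_1,\dots,f_k$.
Then there exists $\theta>0$ with the following property.

Let $E\supset\C$ be a field, and let $w\colon E\to\R\cup\{\infty\}$
be a valuation that is trivial on $\C$.
Let $\lambda\geq0$, and let $\partial_1,\dots,\partial_p$
be $\C$-linear derivations of $E$ such that
$w(\partial_ia)\geq w(a)-\lambda$ for all $a\in E$.
Then every $y\in Y(E)$ whose coordinates have non-negative valuation satisfies
$$ w\bigl(\omega_y(\partial_1,\dots,\partial_p)\bigr)
   \ \geq\ \theta\min_jw(f_j(y))-p\lambda. $$
\end{Lemma}

The case $f_1=1$, in which $Y'$ is empty and $\omega$ is arbitrary, is allowed.

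\begin{proof}
By Hironaka's theorem, each irreducible closed subvariety of $Y$
has a proper birational model $T$ that is smooth and on which
the ideal $(f_1,\dots,f_k)$ is either zero or the ideal of a divisor
whose support has simple normal crossings.
By Noetherian induction, finitely many of these $T$ suffice
to lift every point of $Y$ with values in a field.
Let $\mu\geq1$ bound the multiplicities of all the divisors,
and set $\theta=1/\mu$.

Lift $y$ to one of the varieties $T$.
By properness, the lift is defined over the valuation ring of $w$.
If the ideal is zero on $T$, then $\omega_y=0$.
Otherwise, the lift lies in an affine open subset of $T$
with \'etale coordinates $x_1,\dots,x_d$ in which the ideal is generated by
$x_1^{n_1}\cdots x_e^{n_e}$, with $1\leq n_i\leq\mu$.
Write $\omega=\sum a_J\,dx_J$ on this subset.
For $i\leq e$, the form $\omega$ vanishes on $\{x_i=0\}$,
so $x_i$ divides $a_J$ whenever $i\notin J$.
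Hence the product of these $x_i$ divides $a_J$.
Also, $dx_J(\partial_1,\dots,\partial_p)$ has valuation at least
$\sum_{i\in J}w(x_i)-p\lambda$.
So every term of $\omega_y(\partial_1,\dots,\partial_p)$ has valuation at least
$$ \sum_{i\leq e}w(x_i)-p\lambda
   \ \geq\ \frac1\mu\min_jw(f_j(y))-p\lambda. \qedhere $$
\end{proof}

\section{Pulling back algebraic forms along smooth maps}
\label{sec:pullback}

Fix an algebraic $p$-form $\omega$ on $Y$.
We first show that $\omega[\gamma]$ commutes with ultraproducts
and with reduction in valuation rings.
Together with Joris's theorem, these two properties will give smoothness.

Let $L_i\supset\C$ be a family of fields, let $\calU$ be an ultrafilter
on the index set, and let $L$ be the ultraproduct.
Passing to $L$ in each coefficient defines a homomorphism
$$ \lim\colon\prod_iL_i[[t]]\to L[[t]] $$
that commutes with the partial derivatives.

\begin{Lemma} \label{ultraproducts}
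Let $\gamma_i$ be formal plots over the fields $L_i$,
and let $\gamma=\lim\gamma_i$.
Then $\lim\omega[\gamma_i]=\omega[\gamma]$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{polynomial part} to $\gamma$,
and let $f_1,\dots,f_k$ generate the ideal of $Y'$.
Fix $M$. Because $f_j(\gamma)=0$, for $\calU$-almost every $i$
all the series $f_j(\gamma_i)$ have order at least $M$.
Apply Lemma~\ref{estimate} to $\omega'$ and to the order valuation
on the fraction field of $L_i[[t]]$, with $\lambda=1$.
We find that $\omega'[\gamma_i]$ has order at least $\theta M-p$.
Because $M$ is arbitrary, $\lim\omega'[\gamma_i]=0$. So, by \eqref{fraction},
$$ g(\gamma)\lim\omega[\gamma_i]=\eta[\gamma]=g(\gamma)\,\omega[\gamma], $$
and we may cancel $g(\gamma)$.
\end{proof}

Now let $\calO\supset\C$ be a valuation ring, of arbitrary rank,
and let $\gamma\in Y(\calO[[t]])$.
We regard $\gamma$ as a formal plot over the fraction field of $\calO$.
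For a prime ideal $P\subset\calO$, let $\gamma_P$ be the reduction of $\gamma$,
a formal plot over the residue field $\kappa(P)$.
Call $P$ \emph{good} if the coefficients of $\omega[\gamma]$ lie in $\calO_P$
and the reduction of $\omega[\gamma]$ modulo $P$ is $\omega[\gamma_P]$.
The zero ideal is good.

\begin{Lemma} \label{height one}
A prime of height one is good.
\end{Lemma}

\begin{proof}
After localizing, we may assume that the prime is the maximal ideal $\fm$
and that $\calO$ is the ring of a real valuation $v$ on a field $E$.
After extending $E$, we may assume that $E$ is complete
and that its value group is dense in $\R$.

Let $\lambda>0$ belong to the value group.
Let $B_\lambda\subset E[[t]]$ consist of the series $\sum a_\nu t^\nu$
with $v(a_\nu)+\lambda|\nu|\to\infty$. It contains $\calO[[t]]$.
After a rescaling of $t$ it is the Tate algebra.
So it is Noetherian and regular, and
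$$ w_\lambda\Bigl(\sum a_\nu t^\nu\Bigr)
   =\min_\nu\bigl(v(a_\nu)+\lambda|\nu|\bigr) $$
is a valuation on it; see \cite[Sections 5.1, 5.2 and 7.1]{BGR}.
The partial derivatives preserve $B_\lambda$
and lower $w_\lambda$ by at most $\lambda$.
By the quotient rule, the same bound holds on the fraction field.

Because $B_\lambda$ is regular, naturality gives $\omega[\gamma]\in B_\lambda$.
Write $\omega[\gamma]=\sum b_\nu t^\nu$.
By Lemma~\ref{estimate} with $f_1=1$, we have $v(b_\nu)\geq-(p+|\nu|)\lambda$.
Letting $\lambda\to0$, we get $b_\nu\in\calO$.

Now apply Lemma~\ref{polynomial part} to $\gamma_\fm$,
and let $f_1,\dots,f_k$ generate the ideal of $Y'$.
All the coefficients of the series $f_j(\gamma)$ lie in $\fm$.
Fix $M$. Only finitely many of these coefficients have degree less than $M$,
so $w_\lambda(f_j(\gamma))\geq M\lambda$ for all sufficiently small $\lambda$.
By Lemma~\ref{estimate}, the coefficient of $t^\nu$ in $\omega'[\gamma]$
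has valuation at least $(\theta M-p-|\nu|)\lambda$.
For each $\nu$, this is positive if $M$ is large.
So $\omega'[\gamma]$ reduces to zero modulo $\fm$.
By \eqref{fraction}, the reduction $b$ of $\omega[\gamma]$ satisfies
$$ g(\gamma_\fm)\,b=\eta[\gamma_\fm]=g(\gamma_\fm)\,\omega[\gamma_\fm], $$
and we may cancel $g(\gamma_\fm)$.
\end{proof}

In higher rank, the ring $\calO[[t]]$ need not be integrally closed,
and we cannot argue in the same way.
We move through the primes of $\calO$ instead.

\begin{Lemma}[Specialization] \label{specialization}
The maximal ideal $\fm$ of $\calO$ is good.
\end{Lemma}

\begin{proof}
The primes of $\calO$ are totally ordered,
so the union $P$ of all the good primes is a prime. We claim that it is good.
The ring $\calO_P$ is the intersection of the rings $\calO_Q$ for good $Q$,
so it contains the coefficients of $\omega[\gamma]$.
Choose an ultrafilter on the set of good primes that contains
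all the sets $\{Q\mid Q\supset Q_0\}$,
and let $L$ be the ultraproduct of the fields $\kappa(Q)$.
The map $\calO_P\to L$ has kernel $P$, so it embeds $\kappa(P)$ in $L$.
Under this embedding, $\gamma_P=\lim\gamma_Q$,
and the reduction of $\omega[\gamma]$ modulo $P$ is $\lim\omega[\gamma_Q]$.
The claim now follows from Lemma~\ref{ultraproducts}.

Suppose that $P\neq\fm$.
If $P'\supset P$ is a prime and $P'/P$ is good for $\gamma_P$,
then $P'$ is good for $\gamma$, because $P\calO_P=P\subset\calO_{P'}$.
So, after replacing $\calO$ by $\calO/P$ and $\gamma$ by $\gamma_P$,
we may assume that $\fm\neq0$ and that zero is the only good prime.

Apply Lemma~\ref{polynomial part} to $\gamma$.
Order the monomials by degree and then lexicographically,
and let $\epsilon\in\calO$ be the first non-zero coefficient of $g(\gamma)$.
Solving the equation $g(\gamma)\omega[\gamma]=\eta[\gamma]$
one coefficient at a time, we see that $\omega[\gamma]$ has coefficients
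in $\calO[1/\epsilon]$.
Let $Q$ be a prime that does not contain $\epsilon$.
Then we can reduce this equation modulo $Q$.
Moreover, $\gamma_Q$ is a formal plot of $Y'$, and $g(\gamma_Q)\neq0$.
Comparing with \eqref{fraction} for $\delta=\gamma_Q$,
we see that $Q$ is good.

Therefore $\epsilon$ lies in every non-zero prime.
So the intersection of the non-zero primes is non-zero,
and it is a prime of height one.
By Lemma~\ref{height one} it is good, which is a contradiction.
\end{proof}

We can now prove the theorem on varieties.
A map $U\to Y$ is called smooth if it is $C^\infty$ as a map to $\C^m$.

\begin{Theorem} \label{smooth pullback}
There is a unique way to assign, to each algebraic form $\omega$
on an affine variety $Y$ and each smooth map $c\colon U\to Y$,
a smooth complex valued form $c^*\omega$ on $U$, so that
\begin{enumerate}
\item
$(c\circ\phi)^*\omega=\phi^*(c^*\omega)$ for smooth maps $\phi$;
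\item
$(q\circ c)^*\omega=c^*(q^*\omega)$ for morphisms $q$ of affine varieties;
\item
$c^*\omega$ is the usual pullback if $\omega$ is the restriction
of a polynomial form.
\end{enumerate}
\end{Theorem}

\begin{proof}
Partition $Y$ into finitely many smooth affine locally closed subvarieties.
Near each point of a dense open subset of $U$,
the map $c$ takes values in one of them. This gives uniqueness.

For $s\in U$, the Taylor series $\hat c_s$ of $c$ at $s$
is a formal plot of $Y$ over $\C$.
Define the value of $c^*\omega$ at $s$ by evaluating $\omega_{\hat c_s}$
on the partial derivatives and setting $t=0$.
Properties (2) and (3) are immediate.
Property (1) follows from the naturality of $\omega_y$,
applied to the substitution of the Taylor series of $\phi$,
and from the chain rule.
It remains to show that each coefficient
$$ h(s)=\omega[\hat c_s](0) $$
is a smooth function of $s$.

Let $\C^U$ be the ring of all functions on $U$,
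let $R=C^\infty(U,\C)$, and let $R'=R[h]\subset\C^U$. We will show that $R'=R$.
The Taylor series of $c$, with the base point left variable,
$$ \hat c=\sum_\nu\frac{\partial^\nu c}{\nu!}\,t^\nu, $$
belongs to $Y(R[[t]])$.
Every prime ideal of $\C^U$ is given by an ultrafilter on $U$,
and the quotient by it is an ultrapower $L$ of $\C$.
Let $\gamma\in Y(L[[t]])$ be the image of $\hat c$.
By Lemma~\ref{ultraproducts},
\begin{equation} \label{image of h}
 \text{the image of $h$ in $L$ is $\omega[\gamma](0)$.}
\end{equation}

First, $h$ is integral over $R$.
Indeed, by \eqref{image of h} and Lemma~\ref{specialization},
the image of $h$ lies in every valuation ring of $L$
that contains the image of $R$.
So $h$ is integral over $R$ modulo every prime of $\C^U$.
This means that the multiplicative set
$\{F(h)\mid F\in R[x]\text{ is monic}\}$ meets every prime of $\C^U$.
Hence it contains zero.

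Next, let $\fP$ be a prime of $R'$, and let $\fp=\fP\cap R$.
Choose a prime of $\C^U$ that avoids $R'\ssminus\fP$,
and let $L$ be the corresponding ultrapower.
Choose a valuation ring of $L$ that dominates the localization
at $\fP$ of the image of $R'$.
Its residue field contains $\kappa(\fP)$,
and the reduction of $\gamma$ is the image $\hat c_\fp$ of $\hat c$
in $Y(\kappa(\fp)[[t]])$.
By \eqref{image of h} and Lemma~\ref{specialization},
$$ h \bmod\fP\ =\ \omega[\hat c_\fp](0)\ \in\ \kappa(\fp). $$
The right hand side depends only on $\fp$.
So $\fP$ is the only prime of $R'$ over $\fp$,
and $\kappa(\fP)=\kappa(\fp)$.

We finish with a standard argument on seminormality \cite[Section 2]{Swan}.
Let $\fc=\{x\in R'\mid xR'\subset R\}$ be the conductor.
If $x\in R'$ and $x^2\in\fc$, then $(xb)^2$ and $(xb)^3$ are smooth
for every $b\in R'$, so $xb\in R$ by Joris's theorem.
Thus $\fc$ is a radical ideal of $R'$.
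Suppose that $R'\neq R$, and let $\fp$ be a prime of $R$
that is minimal over $\fc$.
The ring $(R'/\fc)_\fp$ is reduced and has exactly one prime,
whose residue field is $\kappa(\fp)$. So this ring is $\kappa(\fp)$,
and $R_\fp$ maps onto it. Hence $R'_\fp=R_\fp$.
Because $R'$ is a finite $R$-module, some element of $R\ssminus\fp$
then lies in $\fc$, which is a contradiction.
\end{proof}

\begin{Corollary} \label{rational}
Let $Y$ be a normal Cohen--Macaulay affine variety.
The following conditions are equivalent.
\begin{enumerate}
\item
$Y$ has rational singularities.
\item
For every regular form $\omega$ on the smooth locus $Y_{\mathrm{reg}}$
and every smooth map $c\colon U\to Y$, the pullback of $\omega$
to $c^{-1}(Y_{\mathrm{reg}})$ extends to a smooth form on $U$.
\end{enumerate}
\end{Corollary}

\begin{proof}
If $Y$ has rational singularities, then every regular form on $Y_{\mathrm{reg}}$
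extends to an algebraic form on $Y$ \cite[Theorem 1.11 and Corollary 1.12]{KS},
and Theorem~\ref{smooth pullback} gives (2).
Conversely, apply (2) to the coordinate charts of a resolution.
We find that all the regular forms of top degree on $Y_{\mathrm{reg}}$
extend to the resolution.
For a normal Cohen--Macaulay variety,
this is Kempf's criterion for rational singularities.
\end{proof}

\section{Forms on orbit spaces}
\label{sec:orbit}

\begin{Theorem} \label{main theorem}
Let $X$ be an orbit space.
Every differential form on $X$ extends uniquely
from the plots to the weak plots.
That is, the identity map $X\to X^w$ induces an isomorphism
of differential graded algebras
$$ \Omega(X^w)\to\Omega(X). $$
\end{Theorem}

The proof occupies this section.
We express a basic form in terms of polynomial ones,
and we show that these descend to algebraic forms on the complexified quotient.
We begin with the descent. For closely related statements see \cite{Brion}.

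\begin{Lemma} \label{descent}
Let a complex reductive group $G$ act linearly on a vector space,
let $N$ be a closed invariant subvariety,
and let $q\colon N\to N\git G$ be the affine quotient.
Let $\beta$ be an invariant polynomial form such that,
for every $\xi\in\fg$, the contraction $\iota_\xi\beta$
vanishes on the smooth locus of $N$.
Then $\beta|_N=q^*\omega$ for an algebraic form $\omega$ on $N\git G$.
\end{Lemma}

\begin{proof}
By (H1), the forms $\iota_\xi\beta$ vanish on $N$.
Let $x\colon T\to N$ be a morphism from a smooth variety.
The pullback of $\beta$ under the map $G\times T\to N$,
$(g,s)\mapsto g\cdot x(s)$, is invariant and horizontal,
so it comes from the form $x^*\beta$ on $T$. Hence
\begin{equation} \label{gauge}
 (g\cdot x)^*\beta=x^*\beta
 \quad\text{for every morphism } g\colon T\to G.
\end{equation}

The map $q$ is surjective and universally submersive \cite[Theorem 1.1]{MFK}.
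By (H2), it is enough to show that $x_1^*\beta=x_2^*\beta$
whenever $x_1,x_2\colon T\to N$ satisfy $q\circ x_1=q\circ x_2$.
We may assume that $T$ is irreducible,
and we may replace $T$ by any smooth variety that dominates it.

View $x_1$ and $x_2$ as points over the algebraic closure of $\C(T)$.
Their orbit closures contain the same closed orbit.
By the Hilbert--Mumford theorem \cite[Theorem 1.4]{Kempf},
there are one-parameter subgroups $\lambda_i$ over this field such that the limits
$y_i=\lim_{\tau\to0}\lambda_i(\tau)\cdot x_i$ exist and lie in that orbit.
So $y_2=g\cdot y_1$ for some $g$.
After replacing $T$, we may assume that $g$, $\lambda_i$ and $y_i$
are defined over $T$, and that $\lambda_i\cdot x_i$ extends to a morphism
$\C\times T\to N$ whose restriction to $\tau=0$ is $y_i$.
By \eqref{gauge}, the pullback of $\beta$ under this morphism
is equal to $x_i^*\beta$ on $\C^*\times T$, and hence on $\C\times T$.
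So $y_i^*\beta=x_i^*\beta$.
Finally, $y_1^*\beta=y_2^*\beta$, again by \eqref{gauge}.
\end{proof}

Let a compact Lie group $K$ act linearly on $V$,
and let $\pi\colon V\to V/K$ be the quotient map.
Let $Z\subset V$ be an invariant real algebraic set
with ideal $I\subset\R[V]$.
Assume that its Zariski closure $N\subset V\otimes\C$
has pure codimension $r$.
A form $\alpha$ on $V$ is \emph{horizontal along $Z$}
if all the coefficients of the forms
\begin{equation} \label{horizontal}
 \iota_\xi\alpha\wedge df_1\wedge\dots\wedge df_r,
 \qquad \xi\in\fk,\quad f_1,\dots,f_r\in I,
\end{equation}
vanish on $Z$.
For Theorem~\ref{main theorem} we only need the case $Z=V$,
in which $I=0$, $r=0$, and this is the usual notion of a horizontal form.
The general case is used in Section~\ref{sec:Sjamaar}.

\begin{Proposition} \label{linear case}
Suppose that every smooth function that vanishes on $Z$
belongs to $I\cdot C^\infty(V)$.
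Let $\alpha$ be a smooth invariant form on $V$ that is horizontal along $Z$.
Then there is a form on the subspace $Z/K\subset(V/K)^w$
whose value on $\pi\circ\tilde c$ is $\tilde c^*\alpha$,
for every smooth map $\tilde c\colon U\to Z$.
\end{Proposition}

\begin{proof}
Let $\calS$ be the module of polynomial $p$-forms that are horizontal along $Z$.
In \eqref{horizontal} it is enough to let $\xi$ run through a basis
and the $f_i$ through generators of $I$.
So $\calS$ is the kernel of an $\R[V]$-linear map
from the polynomial $p$-forms to a finite sum of copies of $\R[V]/I$.
By Malgrange's flatness theorem \cite[Chapter VI]{Malgrange}
and a partition of unity, $C^\infty(V)$ is flat over $\R[V]$.
Together with the assumption on $Z$,
this gives $\alpha\in C^\infty(V)\cdot\calS$.

Choose a finite dimensional $K$-invariant subspace $S\subset\calS$
that generates $\calS$.
There is a smooth map $a\colon V\to S$ such that, at each point $v$,
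the forms $\alpha$ and $a(v)$ have the same value.
By averaging, we may assume that $a$ is equivariant.
Apply Schwarz's theorem \cite{Schwarz75} to the invariant function
$(v,\ell)\mapsto\ell(a(v))$ on $V\times S^*$,
and differentiate with respect to $\ell$ at $\ell=0$.
This writes $a$ as a finite sum of equivariant polynomial maps
multiplied by invariant smooth functions. Hence
$$ \alpha=\sum_ig_i\beta_i, $$
where the $g_i$ are invariant smooth functions
and the $\beta_i$ are invariant elements of $\calS$.

Let $\sigma=(\sigma_1,\dots,\sigma_m)$ be generators of $\R[V]^K$.
Then $Y=\sigma(N)\subset\C^m$ is the affine quotient of $N$
by the complexification $K_\C$, and $q=\sigma|_N$ is the quotient map.
For $\beta_i$, the coefficients of \eqref{horizontal} are polynomials
that vanish on $Z$, so they vanish on $N$.
Thus $\iota_\xi\beta_i$ vanishes on the smooth locus of $N$.
By Lemma~\ref{descent}, $\beta_i|_N=q^*\omega_i$
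for algebraic forms $\omega_i$ on $Y$.

Let $c$ be a weak plot with values in $Z/K$.
The functions $g_i\circ c$ are smooth,
and $\sigma\circ c$ is a smooth map to $Y$.
Using Theorem~\ref{smooth pullback}, define
$$ c^*\alpha=\operatorname{Re}\sum_i(g_i\circ c)\,(\sigma\circ c)^*\omega_i. $$
By part (1) of that theorem, this defines a form on $Z/K$.
By parts (2) and (3), it is equal to $\tilde c^*\alpha$
if $c=\pi\circ\tilde c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
Uniqueness follows from Lemma~\ref{generic lifting}.
For existence, let $\alpha\in\Omega(X)$, and let $V/K$ be a chart.
The action and the projection $K\times V\to V$
have the same composition with $\pi$,
so $\pi^*\alpha$ is invariant and horizontal.
By Proposition~\ref{linear case} with $Z=V$,
the form $\alpha$ extends to the weak plots of this chart.

Now let $c\colon U\to X$ be any weak plot.
We have obtained a smooth form on the preimage of each chart.
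These forms agree wherever $c$ is a plot,
so, by Lemma~\ref{generic lifting}, they agree on the overlaps.
They fit together into a form $c^*\alpha$ on $U$.
The condition $(c\circ\phi)^*\alpha=\phi^*(c^*\alpha)$ is local,
and it holds in each chart.
\end{proof}

\section{Functoriality of the de Rham complex}
\label{sec:functoriality}

\begin{Corollary} \label{functor}
Let $F\colon X\to X'$ be a weakly differentiable map of orbit spaces.
For each $\alpha\in\Omega(X')$ there is a unique form $F^*\alpha\in\Omega(X)$
such that
$$ c^*(F^*\alpha)=(F\circ c)^*\alpha $$
whenever both $c$ and $F\circ c$ are plots.
The map $F^*$ is a homomorphism of differential graded algebras,
and $(F'\circ F)^*=F^*\circ F'^*$.
\end{Corollary}

\begin{proof}
The map $F\colon X^w\to X'^w$ is differentiable,
so it induces a homomorphism $\Omega(X'^w)\to\Omega(X^w)$,
compatibly with composition. Now apply Theorem~\ref{main theorem}.
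Uniqueness follows from Lemma~\ref{generic lifting}, applied to $F\circ c$.
\end{proof}

For group actions, this can be said without mentioning the quotients.

\begin{Corollary} \label{algebras}
Let Lie groups $G$ and $G'$ act properly on Hausdorff second countable
manifolds $M$ and $M'$. Every homomorphism of unital $\R$-algebras
$$ C^\infty(M')^{G'}\to C^\infty(M)^G $$
extends, functorially, to a homomorphism of differential graded algebras
$$ \Omega_{\mathrm{basic}}(M')\to\Omega_{\mathrm{basic}}(M). $$
\end{Corollary}

\begin{proof}
Let $\chi\colon C^\infty(M')^{G'}\to\R$ be a homomorphism.
Any finitely many of the closed sets $\{f=\chi(f)\}\subset M'/G'$ intersect,
since otherwise a sum of squares in the kernel of $\chi$ would be invertible.
One of these sets is compact, since we can choose $f$ to be proper on $M'/G'$.
So $\chi$ is the evaluation at a point, which is unique.
It follows that the given homomorphism is the pullback
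by a map $M/G\to M'/G'$, and this map is weakly differentiable.
Apply Corollary~\ref{functor}.
\end{proof}

Symmetric products of manifolds are orbifolds,
and their weak plots are multivalued maps whose branches may collide
and be permuted. For them we obtain a smooth analogue of the trace
of holomorphic forms along analytic families of zero-cycles \cite{BM}.

\begin{Corollary} \label{trace}
For each $s\in U$, let $x_1(s),\dots,x_k(s)$ be an unordered $k$-tuple
of points of a manifold $M$.
Suppose that $\sum_if(x_i(s))$ is a smooth function of $s$
for every $f\in C^\infty(M)$.
Then the points can locally be numbered smoothly
on a dense open subset of $U$, and, for every form $\beta$ on $M$,
the sum $\sum_ix_i^*\beta$ extends from this subset to a smooth form on $U$.
\end{Corollary}

\begin{proof}
Embed $M$ as a closed submanifold of $\R^d$.
The symmetric polynomials on $(\R^d)^k$ are generated by the sums
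$\sum_if(x_i)$ with $f$ a polynomial.
So, by Schwarz's theorem, the given map to $M^k/S_k$ is a weak plot.
Apply Lemma~\ref{generic lifting}, and apply Theorem~\ref{main theorem}
to the sum of the pullbacks of $\beta$ from the $k$ factors.
\end{proof}

\section{Relation with Sjamaar's forms}
\label{sec:Sjamaar}

Let a compact connected Lie group $G$ act on a symplectic manifold $M$
with an equivariant momentum map, and let $Z$ be the zero level set.
The smooth functions on the symplectic quotient $Z/G$
are the restrictions of the invariant smooth functions on $M$ \cite{SL}.
So the smooth maps $U\to Z/G$, in this sense,
are the weak plots of $M/G$ that take values in $Z/G$.

In \cite{Sjamaar}, a form on $Z/G$ is represented by an invariant form $\alpha$
on $M$ whose restriction to the principal stratum of $Z$ is horizontal.
Two representatives are identified if these restrictions are equal.
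The symplectic form of $M$ is an example.
Sjamaar shows in \cite[Section 3]{Sjamaar} that the restriction of $\alpha$
to every orbit type stratum of $Z$ is then horizontal
and does not depend on the representative.
A smooth map $\tilde c\colon U\to Z$ stays in one stratum
near each point of a dense open set.
Hence $\tilde c^*\alpha$ does not depend on the representative, and
\begin{equation} \label{Sjamaar gauge}
 (g\cdot\tilde c)^*\alpha=\tilde c^*\alpha
 \quad\text{for every smooth map } g\colon U\to G.
\end{equation}

\begin{Theorem} \label{symplectic}
Let $\alpha$ be a Sjamaar form on $Z/G$.
There is a unique form on the subspace $Z/G\subset(M/G)^w$
whose value on the projection of any smooth map $\tilde c\colon U\to Z$
is $\tilde c^*\alpha$.
In particular, the reduced symplectic form pulls back
along every smooth map $U\to Z/G$.
\end{Theorem}

To apply Proposition~\ref{linear case}, we need to check its hypotheses
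for the linear models.

\begin{Lemma} \label{coherent}
Let $V$ be a unitary representation of a compact Lie group $K$,
and let $Z_V$ be the zero set of the quadratic momentum map,
with ideal $I$ and with Zariski closure $N\subset V\otimes_\R\C$.
Then $N$ has pure dimension, and $Z_V$ has a dense open orbit type stratum
$Z^\circ$ of real dimension $\dim_\C N$.
Every smooth function that vanishes on $Z_V$ belongs to $I\cdot C^\infty(V)$.
\end{Lemma}

\begin{proof}
We identify $V\otimes_\R\C$ with the holomorphic cotangent bundle
$V\oplus V^*$, so that a real point $v$ becomes $(v,\langle\cdot,v\rangle)$.

For a representation $W$ of a complex reductive group $H$,
let $W^\circ$ be the union of the closed orbits
of principal isotropy type \cite{Luna}.
Let $N^\circ(W)$ be the set of pairs $(x,\ell)\in W^\circ\times W^*$
such that $\ell$ is fixed by the stabilizer $H_x$
and annihilates the tangent space to the orbit of $x$.
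This is a vector bundle of rank $\dim W\git H$ over the smooth variety $W^\circ$.
Because $W\git H$ is irreducible,
$H$ permutes the irreducible components of $N^\circ(W)$ transitively.

By the Kempf--Ness theory \cite{Schwarz89},
each $z\in Z_V$ has a closed $K_\C$-orbit with stabilizer $(K_z)_\C$,
and $Z_V/K\to V\git K_\C$ is a homeomorphism.
So $Z^\circ=Z_V\cap V^\circ$ is a dense open orbit type stratum.
It is contained in $N^\circ(V)$, and its real dimension is
$$ \dim K/K_z+2\dim_\C V\git K_\C=\dim_\C N^\circ(V)
   \qquad(z\in Z^\circ). $$
Thus it is a totally real submanifold of $N^\circ(V)$ of maximal dimension.
Being $K$-invariant, it meets every component.
So $N$ is the closure of $N^\circ(V)$. This proves the first assertion.

Fix $z\in Z_V$, let $H=(K_z)_\C$, and let $W$ be the slice representation
of $H$ at $z$ for the action of $K_\C$ on $V$.
By Luna's slice theorem \cite{Luna}, the cotangent lift of the slice map
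identifies the germ of $N$ at $z$ with the germ of
$K_\C\times_H\overline{N^\circ(W)}$ at a point $[1,(0,\ell_0)]$,
where $\ell_0\in W^*$ is fixed by $H$.
The variety $\overline{N^\circ(W)}$ is a cone,
and it is invariant under translation by the multiples of $(0,\ell_0)$.
An irreducible cone is analytically irreducible at its vertex.
So the analytic branches of $N$ at $z$ correspond to
the irreducible components of $N^\circ(W)$,
and $K_z$ permutes them transitively.

Because $Z^\circ$ accumulates at $z$, some branch contains
open pieces of $Z^\circ$ arbitrarily close to $z$.
By symmetry, every branch does.
Hence an analytic germ at $z$ that vanishes on $Z_V$ vanishes on $N$,
and so it lies in the ideal generated by $I$.
This holds for all $z$, so $Z_V$ is a coherent analytic set.
By Malgrange's theorem \cite[Chapter VI, Theorem 3.10]{Malgrange},
a smooth function that vanishes on a coherent analytic set
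lies locally in the ideal generated by the analytic functions that vanish on it.
A partition of unity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symplectic}]
Uniqueness follows from Lemma~\ref{generic lifting}.
As in the proof of Theorem~\ref{main theorem},
it is then enough to prove existence locally.
By the local normal form \cite[Section 2]{SL},
a neighborhood of an orbit in $Z$ with stabilizer $K$
is equivariantly diffeomorphic to a neighborhood of the zero section in
$$ G\times_K\bigl((\fg/\fk)^*\times V\bigr), $$
where $V$ is a unitary representation of $K$,
and where $Z$ corresponds to $G\times_KZ_V$.
Invariant functions on $V$ extend to invariant functions on this model.
So a weak plot with values in $Z/G$ is locally
a weak plot of $V/K$ with values in $Z_V/K$.
Each smooth map to $Z$ locally has the form $g\cdot v$,
where $g$ and $v$ are smooth maps to $G$ and to $Z_V$,
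and $(g\cdot v)^*\alpha=v^*\alpha$ by \eqref{Sjamaar gauge}.

Restrict $\alpha$ to $V$, and multiply it by an invariant cutoff function
that is equal to $1$ near the origin.
The resulting form is horizontal on $Z^\circ$.
Because $Z^\circ$ has codimension $r$, the forms \eqref{horizontal}
vanish at its points, and, by density, at all points of $Z_V$.
Now apply Lemma~\ref{coherent} and Proposition~\ref{linear case}.
\end{proof}

Thus, on a symplectic quotient as on an orbit space,
a map that can pull back the smooth functions can pull back the forms.

\end{document}
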